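# A short proof of the uniform open image theorem in positive characteristic, in corrected form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambrosi's uniform open image theorem makes two assertions about the local Galois images of an ℓ-adic representation on a curve in characteristic $p$: only finitely many rational points have non-open image, and the open images have bounded index. The first assertion is known to be false, and the original proof of both uses a false lemma. We give a short proof of the second under the original hypotheses. The same argument describes the exceptional points and proves the first assertion under a condition weaker than Tamagawa's "Lie-unrelated" condition.

## 1. Introduction

Let $k$ be a finitely generated field of characteristic $p>0$, and let $\ell\ne p$ be a prime. Let $\mathbb F\subset\bar k$ be the algebraic closure of $\mathbb F_p$. Write $\Gamma$ and $\Gamma^0$ for the absolute Galois groups of $k$ and $k\mathbb F$.

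Let $X$ be a smooth, separated, geometrically connected curve over $k$, and let $\rho:\pi_1(X)\to GL_r(\mathbb Z_\ell)$ be continuous. A point $x\in X(k)$ gives a section $\Gamma\to\pi_1(X)$, and hence a representation $\rho_x$ of $\Gamma$, defined up to conjugacy. Put
$$\Pi=\rho(\pi_1(X)),\qquad G=\rho(\pi_1(X_{\bar k})),\qquad \Pi_x=\rho_x(\Gamma),$$
$$E=\{x\in X(k):\Pi_x\text{ is not open in }\Pi\}.$$
The representation induces a surjection $\Gamma\to\Pi/G$. Let $\Delta$ be the image of $\Gamma^0$.

A profinite group is *Lie perfect* if every open subgroup has finite abelianization. This property passes to open subgroups and to quotients.

### Previous results

Ambrosi [A1, Theorem 1.3.2] asserts that if $G$ is Lie perfect, then:

* **(I)** $E$ is finite;
* **(II)** $[\Pi:\Pi_x]$ is bounded for $x\in X(k)\setminus E$.

In characteristic $0$ both statements are theorems of Cadoret and Tamagawa [CT1], who later extended them to points of bounded degree [CT2].

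**In characteristic $p$, assertion (I) is false, so the theorem cannot be proved as printed.** The proof in [A1] of both (I) and (II) uses [EEHK, Theorem 3], which claims that all curves of sufficiently large genus have finitely many $k$-points. Ambrosi reports in [A2, §1.7.1] that Tamagawa found a counterexample to that claim. He also records the following example, due to Ellenberg.

**Counterexample to (I).** Let $\mathcal E$ be an elliptic curve over $Y_0=\mathbb A^1_{\mathbb F_p}\setminus\{0,1728\}$ whose $j$-invariant is the coordinate. Take $k=\mathbb F_p(t)$ and $X=Y_{0,k}$. Let $\rho$ be the representation on $T_\ell\mathcal E\oplus T_\ell\mathcal E_t$, where the second summand is pulled back from $\operatorname{Spec}k$.

By Igusa's theorem [Ig], $G$ is open in $SL_2(\mathbb Z_\ell)\times\{1\}$, so it is infinite and Lie perfect. For $x=t^{p^n}$, the Frobenius isogeny $\mathcal E_t\to\mathcal E_x$ identifies the two summands of $\rho_x$. Hence $\Pi_x\cap G=1$, and all the points $t^{p^n}$ lie in $E$. ∎

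The best corrected statement I know is due to Tamagawa. As reported in [A2, §1.7.1] for the cohomology of families, (I) holds under the *Lie-unrelated* condition:

**(LU)** No open subgroup of $G$ has an infinite quotient in common with an open subgroup of $\Delta$.

### The result

The genus of a curve means the genus of its smooth projective model over an algebraic closure. A curve over $k$ is *isotrivial* if this model is defined over $\mathbb F$.

For a smooth connected curve $Z$ over $\bar k$, call a homomorphism from $\pi_1(Z)$ *constant* if it factors through $\pi_1(Y)$, for some smooth curve $Y/\mathbb F$ and some open immersion $Z\subset Y_{\bar k}$. Given a surjection $\pi_1(Z)\to H$ and an open subgroup $V\subset H$, write $Z_V\to Z$ for the associated connected étale cover. We use this notation over any base field.

**Theorem 1.** *Suppose that $G$ is Lie perfect.*

*(a) The index $[\Pi:\Pi_x]$ is bounded for $x\in X(k)\setminus E$.*

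*(b) There are finitely many geometrically connected finite étale covers $f_j:X_j\to X$ (possibly none), each isotrivial of genus at least $2$, such that $E$ is the union of a finite set and the sets $f_j(X_j(k))$.*

*(c) If $E$ is infinite, then some open subgroup $V\subset G$ has an infinite quotient $Q$ such that*

1. *$Q$ is also a quotient of an open subgroup of $\Delta$, and*
2. *the homomorphism $\pi_1((X_{\bar k})_V)\to Q$ is constant.*

Part (a) is assertion (II) at full strength. Part (b), together with fact (F) below, says that (I) is true up to Frobenius. Part (c) gives the whole of Ambrosi's statement under (LU), and also whenever no open subgroup of $G$ has an infinite constant quotient.

### What is new

The main simplification is the proof of genus growth in §3, a result which occupies most of [A1]. The proof there uses the asymptotic orbit count of [CT1, Theorem 2.1], the classification of finite subgroups of $PGL_2$, and a long computation with higher ramification groups. We need none of these. We write the Riemann–Hurwitz formula as an integral and use only that the normalized different increases in towers. A compactness argument also replaces the projective system of subgroups used in [CT1] and [A1].

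Section 4 repairs the arithmetic step. It shows that, in the constant case, the index of the second derived subgroup of $\Pi_x\cap G$ does not change along Frobenius orbits.

I know of no earlier valid proof of (a) without (LU), or of (b). However, I know Tamagawa's work only through [A2], so I cannot exclude an overlap with it.

The strategy of reducing to genus growth, removing a normal core, and comparing with Galois covers is due to Cadoret and Tamagawa. The almost-everywhere freeness used in §3 is familiar as Farber's condition in $L^2$-approximation. Fixed sets of measure zero also appear in the proof by Ji, Song and Xie [JSX] of the case of torsion points in characteristic $0$.

## 2. Standard facts

All subgroups are closed and all homomorphisms are continuous. We write $H'$ for the closed commutator subgroup of $H$. Besides the basic theory of curves and their fundamental groups, we use three classical facts.

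**(L) Lie groups** ([DDMS], [Se1], [Se2, §10.6]). Let $H$ be a compact ℓ-adic Lie group. Its closed subgroups are Lie subgroups, and its quotients are Lie groups. It has an open normal torsion-free pro-ℓ subgroup. Its Frattini subgroup $\Phi(H)$ is open, and a subgroup $J\subset H$ with $J\Phi(H)=H$ equals $H$.

**(M) Mordell's conjecture in characteristic $p$** (Samuel [Sa1], [Sa2]). A smooth geometrically connected curve over $k$ of genus at least $2$ with infinitely many $k$-points is isotrivial.

**(F) The de Franchis–Severi theorem** (see [Sa2]). Let $Y_0$ be a smooth geometrically connected curve of genus at least $2$ over $\mathbb F_q\subset k$, and let $F$ be its $q$-power Frobenius. Then $Y_0(k)$ is a finite union of orbits $\{F^ny:n\ge0\}$.

The usual form of (F) is the finiteness of separable dominant maps to $Y_0$. That is, $Y_0(K)\setminus Y_0(K^p)$ is finite for every finitely generated $K/\mathbb F_q$. Applying this to $k,k^p,\dots$ shows that $Y_0(k)\setminus FY_0(k)$ is finite. The form above follows because $\bigcap_n k^{q^n}$ is a finite field.

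## 3. Genus growth

**Theorem 2.** *Let $Z$ be a smooth connected curve over an algebraically closed field of characteristic different from $\ell$. Let $\pi_1(Z)\to G$ be a surjection onto a Lie perfect compact ℓ-adic Lie group. If $V_1\supset V_2\supset\cdots$ are open subgroups with $[G:V_n]\to\infty$, then $g(Z_{V_n})\to\infty$.*

*Proof.* Put $D=\bigcap_n V_n$ and $N_n=\bigcap_{v\in V_n}vDv^{-1}$. The groups $N_n$ increase. Let $N$ be the closure of their union. Since $\Phi(N)$ is open in $N$, we have $N_n\Phi(N)=N$, and so $N_n=N$, for all $n$ from some $m$ on.

Replace $Z$ by $Z_{V_m}$, $G$ by $V_m/N$, and the sequence by $(V_n/N)_{n\ge m}$. The curves in the tower are unchanged, and $G$ is still infinite and Lie perfect. We now have
$$\bigcap_{v\in V_n}vDv^{-1}=1\quad\text{for all }n.\tag{1}$$

Fix an open normal torsion-free pro-ℓ subgroup $G_0\subset G$. Give $G$ its Haar probability measure.

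**Step 1. Some open normal subgroup $O\subset G$ has $g(Z_O)\ge2$.**

Let $\gamma$ be the genus of $Z_{G_0}$. Let $P_1,\dots,P_s$ be the points of its compactification whose inertia groups in $G_0$ are nontrivial.

Suppose that $2\gamma-2+s\le0$. Then $G_0$ is a pro-ℓ quotient of the fundamental group of $\mathbb P^1$, $\mathbb A^1$, $\mathbb G_m$ or an elliptic curve, so it is abelian. This is impossible, since $G_0$ is infinite and Lie perfect. Hence $2\gamma-2+s\ge1$.

The inertia groups at the $P_i$ are infinite, because $G_0$ is torsion-free. So for a small enough open normal $O\subset G_0$, the Galois cover $Z_O\to Z_{G_0}$ has ramification index $e_i>s$ over every $P_i$. Riemann–Hurwitz gives
$$\frac{2g(Z_O)-2}{[G_0:O]}\ \ge\ 2\gamma-2+s-\sum_{i=1}^s\frac1{e_i}\ >\ 0 .$$

**Step 2. For $h\ne1$, the set $S_h=\{a\in G: a^{-1}ha\in D\}$ has measure zero.**

Suppose that $a$ is an interior point of $S_h$. Since $S_hD=S_h$, the interior of $S_h$ contains $aD=\bigcap_n aV_n$. By compactness it contains some $aV_n$. Then (1) gives $a^{-1}ha=1$, a contradiction.

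Thus $S_h$ has empty interior. It is the preimage of the submanifold $D$ under an analytic map. Locally, it therefore lies in the zero set of a nonzero convergent power series on a ball. Such a zero set has measure zero: in one variable it is finite by Strassmann's theorem, and the general case follows by induction and Fubini's theorem.

**Step 3. If $I\subset G$ is an inertia group, then $I\cap aDa^{-1}=1$ for almost all $a\in G$.**

The wild inertia subgroup $I^w$ meets the pro-ℓ group $G_0$ trivially, so it is finite. The torsion-free pro-ℓ group $I\cap G_0$ embeds as an open subgroup of the procyclic group $I/I^w$. Consequently $I\cap G_0$ has a topological generator $\tau$, and $I$ has only finitely many torsion elements.

A nontrivial closed subgroup of $I$ either meets $G_0$ trivially, and is then finite, or contains some $\tau^{\ell^i}\ne1$. So one countable subset of $I\setminus\{1\}$ meets every nontrivial closed subgroup of $I$. Apply Step 2 to each element of this subset.

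**Step 4. Riemann–Hurwitz as an integral.**

For each of the finitely many points $P$ at infinity of $Z$, fix an inertia group $I_P\subset G$. An open subgroup $J\subset I_P$ corresponds to a finite extension of the local field at $P$. If this extension has degree $e$ and different exponent $d$, put $\delta_P(J)=d/e\geq 0$. Transitivity of the different gives
$$J_1\subset J_2\ \Longrightarrow\ \delta_P(J_1)\ge\delta_P(J_2).\tag{2}$$

Let $V\subset G$ be open. The points over $P$ in the compactification of $Z_V$ correspond to the $I_P$-orbits on $G/V$. The orbit of $aV$ has stabilizer $I_P\cap aVa^{-1}$, and its size is the local degree $e$. The Riemann–Hurwitz formula therefore reads
$$\lambda(V):=\frac{2g(Z_V)-2}{[G:V]}=2g(Z)-2+\sum_P\int_G\delta_P(I_P\cap aVa^{-1})\,da .$$

By Step 3, for almost every $a$ the compact groups $I_P\cap aV_na^{-1}$ decrease to $1$. Hence they eventually lie in $I_P\cap O=I_P\cap aOa^{-1}$. By (2) and monotone convergence,
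$$\lim_{n\to\infty}\lambda(V_n)\ \ge\ \lambda(O)\ >\ 0.$$
Since $[G:V_n]\to\infty$, the theorem follows. ∎

## 4. The constant case

The notation of §1 makes sense for any surjection $\rho$ from $\pi_1(X)$ onto a profinite group $\Pi$. We need this generality here.

**Proposition 3.** *Suppose that $G$ is Lie perfect, that $X$ has genus at least $2$, and that $\rho|_{\pi_1(X_{\bar k})}$ is constant. Then (a) and (c) of Theorem 1 hold.*

*Proof.* Put $G_x=G\cap\Pi_x$. Since $\Pi_xG=\Pi$, we have $[\Pi:\Pi_x]=[G:G_x]$. By Lie perfectness, a subgroup $H\subset G$ is open if and only if $H''$ is open in $G$.

A finite extension of $k$ leaves $G$ unchanged and replaces $G_x$ and $\Delta$ by open subgroups. It therefore suffices to prove the proposition after such an extension. So we may assume that $X$ is open in $Y_{0,k}$, where $Y_0$ is a smooth curve over $\mathbb F_q=k\cap\mathbb F$, and that $\rho|_{\pi_1(X_{\bar k})}$ factors through a surjection $\pi_1(Y_{0,\mathbb F})\to G$. Let $R$ be the kernel of this surjection.

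The maps $\pi_1(X_{\bar k})\to\pi_1(Y_{0,\mathbb F})$ and $\Gamma\to\operatorname{Gal}(\mathbb F/\mathbb F_q)$ are onto, so $\pi_1(X)\to\pi_1(Y_0)$ is onto. The group $R$ is the image of the normal subgroup $\ker\rho\cap\pi_1(X_{\bar k})$, and is therefore normal in $\pi_1(Y_0)$. We obtain a second homomorphism
$$\alpha:\pi_1(X)\to\pi_1(Y_0)\to A:=\pi_1(Y_0)/R .$$
Here $G$ is normal in $A$, the quotient $A/G=\operatorname{Gal}(\mathbb F/\mathbb F_q)$ is abelian, and $\alpha=\rho$ on $\pi_1(X_{\bar k})$. Each $y\in Y_0(k)$ gives a homomorphism $\alpha_y:\Gamma\to A$, defined up to conjugacy.

**Comparison of $\rho$ and $\alpha$.** Let $T=\rho^{-1}(G)$. For $t\in T'$, both $\rho(t)$ and $\alpha(t)$ lie in $G$. They induce the same conjugation on $G$, because $\rho(tut^{-1})=\alpha(tut^{-1})$ for all $u\in\pi_1(X_{\bar k})$. So they differ by a central element of $G$. Central factors cancel in commutators, and hence $\rho=\alpha$ on $T''$.

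Let $W=\ker(\Gamma\to\Pi/G)$, a group independent of $x$. For $x\in X(k)$, the section at $x$ maps $W$ into $T$, and $\rho_x(W)=G_x$. Therefore
$$G_x''=\alpha_x(W'').\tag{3}$$

**Proof of (a).** For $y\in Y_0(k)$ put $b(y)=[G:\alpha_y(W'')]$, which may be infinite. Relative Frobenius naturally identifies every étale cover of $Y_0$ with its pullback under $F$. So $\alpha_{Fy}$ and $\alpha_y$ are conjugate in $A$, and $b(Fy)=b(y)$. By (F), the function $b$ takes only finitely many values.

If $x\in X(k)\setminus E$, then $G_x''$ is open in $G$, and (3) gives $[G:G_x]\le b(x)<\infty$. This proves (a).

**Proof of (c).** If $E$ is infinite, choose $x\in E\setminus Y_0(\mathbb F_q)$. Then $x$ makes $k$ a finitely generated extension of $\mathbb F_q(Y_0)$, so $\alpha_x(\Gamma)$ is open in $A$. Hence
$$V:=\alpha_x(\Gamma^0)=\alpha_x(\Gamma)\cap G$$
is open in $G$.

Let $M=\alpha_x(\Gamma^0\cap W)$, a normal subgroup of $V$. By (3) we have $M''\subset G_x$. Since $G_x$ is not open in $G$, neither is $M$. So $Q=V/M$ is infinite, and it is a quotient of $\Gamma^0/(\Gamma^0\cap W)=\Delta$. Finally, $\pi_1((X_{\bar k})_V)\to Q$ factors through $\pi_1((Y_{0,\mathbb F})_V)$, so it is constant. ∎

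## 5. Proof of Theorem 1

Let $\Pi(n)$ be the kernel of reduction modulo $\ell^n$ on $\Pi$. Let $\mathcal S$ be the set of closed subgroups $H\subset\Pi$ with $HG=\Pi$. It contains every $\Pi_x$.

For open $U\in\mathcal S$, the curve $X_U$ is geometrically connected, and its base change to $\bar k$ is $(X_{\bar k})_{U\cap G}$. A point $x\in X(k)$ lifts to $X_U(k)$ exactly when $U$ contains a conjugate of $\Pi_x$.

**Lemma 4.** *Every non-open $C\in\mathcal S$ lies in an open subgroup $U\subset\Pi$ of one of the following two types.*

* *Type 1: $X_U(k)$ is finite.*
* *Type 2: $X_U$ is isotrivial of genus at least $2$, all of $X_U(k)$ maps into $E$, and groups $V,Q$ as in Theorem 1(c) exist.*

*Proof.* Put $U_n=C\Pi(n)$ and $X_n=X_{U_n}$. We may assume that every $X_n(k)$ is infinite, since otherwise some $U_n$ has type 1.

We have $[G:U_n\cap G]=[\Pi:U_n]\to\infty$. By Theorem 2, there is an $m$ such that $g(X_n)\ge2$ for all $n\ge m$. By (M), for these $n$ the smooth compactification of $X_{n,\bar k}$ is $Y_{n,\bar k}$, for a smooth projective curve $Y_n/\mathbb F$.

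The covering maps $f:Y_{n,\bar k}\to Y_{m,\bar k}$ are also defined over $\mathbb F$. Indeed, the tangent space at $f$ to the scheme $\operatorname{Hom}(Y_n,Y_m)_{\bar k}$ is $H^0(f^*T_{Y_m})$, which vanishes because $f^*T_{Y_m}$ has negative degree. So $f$ is an isolated point. Since $\mathbb F$ is algebraically closed, it comes from an $\mathbb F$-point.

Let $Y\subset Y_m$ be obtained by deleting the finitely many $\mathbb F$-points that lie outside $X_{m,\bar k}$. Then $X_{m,\bar k}\subset Y_{\bar k}$, and every $Y_n\to Y_m$ is étale over $Y$. Thus the kernel of the surjection $\pi_1(X_{m,\bar k})\to\pi_1(Y)$ acts trivially on every fibre $U_m/U_n$.

Let $N$ be the kernel of the action of $U_m$ on all these fibres together. We have just shown that
$$\rho^*:\pi_1(X_m)\to\Pi^*:=U_m/N$$
is constant on $\pi_1(X_{m,\bar k})$. Its geometric image $G^*$ is a quotient of $U_m\cap G$, so it is Lie perfect. By Proposition 3, there is a number $B$ such that, for every $y\in X_m(k)$, the index $[\Pi^*:\Pi^*_y]$ is either infinite or at most $B$.

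Choose $n$ with $[U_m:U_n]>B$. If $y\in X_m(k)$ lifts to $X_n(k)$, then a conjugate of $\Pi_y^*$ lies in $U_n/N$. Its index exceeds $B$, and so is infinite. Hence $y$ is exceptional for $\rho^*$, and its image in $X$ lies in $E$.

In particular, $\rho^*$ has infinitely many exceptional points, so Proposition 3 supplies groups $V^*$ and $Q$ as in (c) for $\rho^*$. Let $V$ be the preimage of $V^*$ in $U_m\cap G$. Since $\Pi^*/G^*$ is a quotient of $U_m/(U_m\cap G)=\Pi/G$, the group $\Delta^*$ attached to $\rho^*$ is a quotient of $\Delta$. So $V$ and $Q$ satisfy (c) for $\rho$, and $U_n$ has type 2. ∎

**End of the proof of Theorem 1.** The set $\mathcal S$ is the inverse limit of the analogous finite sets for the groups $\Pi/\Pi(n)$, so it is a compact space. The basic neighbourhoods of $C\in\mathcal S$ are the sets
$$\{H\in\mathcal S:H\Pi(n)=C\Pi(n)\}.$$

If $C$ is open in $\Pi$, take $n$ with $\Pi(n)\subset\Phi(C)$. By (L), the corresponding neighbourhood is $\{C\}$. If $C$ is not open, take $U$ as in Lemma 4. Then $\{H\in\mathcal S:H\subset U\}$ is an open neighbourhood of $C$.

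Finitely many of these neighbourhoods cover $\mathcal S$. So there are finitely many open subgroups $C_i$, and finitely many subgroups $U^{(j)}$ of type 1 or 2, such that every $x\in X(k)$ either has $\Pi_x=C_i$ for some $i$ or lifts to some $X_{U^{(j)}}(k)$.

The points with $\Pi_x=C_i$ lie outside $E$ and have bounded index. The subgroups of type 1 account for finitely many points. Those of type 2 account only for points of $E$. This proves (a) and (b). If $E$ is infinite, then type 2 must occur, which proves (c). ∎

**Remark.** Over a finitely generated field of characteristic $0$, Theorem 2 and Faltings's theorem always give a subgroup of type 1. So §3 and the final compactness argument also prove the theorem of Cadoret and Tamagawa [CT1, Theorem 1.1].
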